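\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 0.8ex}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Quasiminimizing Sequences along Lipschitz Boundaries}
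\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the limiting theorem for quasiminimizing sequences when the sliding boundary is an arbitrary Lipschitz neighborhood retract. No weaker modulus of continuity of the retraction is sufficient. This removes from Labourie's theorem the conical and cubical structure of the boundary, the continuity of the integrand and the smallness of the parameter $h$, and it gives the optimal constants. The limit is moreover uniformly rectifiable up to the boundary. In particular so are sliding quasiminimal sets, which David had proved under a restriction on the dimension of the boundary. Finally, the limit cannot always be completed into a competitor: the sliding Plateau problem may have no solution when the boundary is a $C^\infty$ surface of $\R^3$.
\end{abstract}

\tableofcontents

\section{Introduction}
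\subsection{Background}
The Plateau problem asks for a $d$-dimensional set of least area among those which span a boundary $\Gamma\subset\R^n$. In David's sliding formulation \cite{Sliding}, the competitors are the images of an initial set under deformations during which the points of $\Gamma$ stay in $\Gamma$. A set is \emph{quasiminimal} if no such deformation divides the area of the part that it moves by more than a constant $\kappa$, up to a small error. Away from the boundary, quasiminimal sets are Ahlfors-regular and rectifiable (Almgren \cite{Almgren}), uniformly rectifiable (David and Semmes \cite{DS}) and stable under Hausdorff limits (David \cite{Limits}).

David \cite{Sliding} carried this theory to boundaries which are bilipschitz images of unions of dyadic faces. He obtained Ahlfors-regularity and rectifiability for all of them. The two other properties came with restrictions. Uniform rectifiability \cite[Theorems 6.1 and 9.81]{Sliding} requires a condition on the dimension of the faces, which holds when they have dimension at most $d$; the general case was left open. Stability under limits \cite[Theorem 10.8]{Sliding} requires an additional regularity assumption on the faces, numbered (10.7) there.

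These results do not apply directly to minimizing sequences, whose terms need not be quasiminimal. De Lellis, Ghiraldin and Maggi \cite{DGM} and De Philippis, De Rosa and Ghiraldin \cite{DDG1,DDG2} treated such sequences in $\R^n\setminus\Gamma$ by taking weak limits of measures; see also Fang \cite{FangC2} for the ambient space of a $C^2$ submanifold. Labourie \cite[Theorem 3.3]{La} joined the two approaches. He considered an elliptic energy $\II$ and sequences such that, for sliding deformations $f$ in a ball $B$,
\begin{equation}\label{Q0}
\II(E_i\cap W_f)\le\kappa\,\II(f(E_i\cap W_f))+h\,\II(E_i\cap hB)+\eps_i ,
\end{equation}
where $W_f=\{f\ne\id\}$ and $\eps_i\to0$. He proved that if $\II\mres E_i\rightharpoonup\mu$, then $E=\spt\mu$ is quasiminimal and rectifiable, and $\II\mres E\le\mu\le(\kappa+h)\,\II\mres E$. In his theorem, $h$ is small, $\II$ comes from a continuous integrand, and $\Gamma$ satisfies three conditions: it is a Lipschitz neighborhood retract, it is locally $C^1$ diffeomorphic to a cone, and it is locally bilipschitz equivalent to a union of dyadic faces. To our knowledge this is the most general result on weak limits along a sliding boundary. It is the one used by David and Labourie \cite{DL} to solve the sliding problem for certain smooth curves.

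\subsection{Main Results}
\textbf{Notation.} We work in an open set $X\subset\R^n$ with an integer $1\le d\le n$. Balls $B(x,r)$ are open, $hB(x,r)=B(x,hr)$, $I=[0,1]$, and $N_t(A)=\{x: \dd(x,A)\le t\}$. The unit $d$-disk has measure $\omega_d$. The Grassmannian $G(d,n)$ carries the distance $\|p_V-p_W\|$, where $p_V$ is the orthogonal projection onto $V$. We fix the cutoff $\beta(u)=\min\{1,(2-u)_+\}$. As in \cite{La}, a ball $B(x,r)$ has \emph{scale $\le s$} if $r\le\min\{\frac{s}{1+s}\dd(x,X^c),s\}$. This property passes to the balls that it contains.

\begin{thm*}[Limiting theorem]
Let $\Gamma$ be a Lipschitz neighborhood retract of $X$ and let $\II$ be an elliptic energy. Let $\kappa\ge1$, $0\le h<1$ and $0<s\le\infty$. Assume that $(E_i)$ satisfies \eqref{Q0} in every ball of scale $\le s$ and that $\II\mres E_i\rightharpoonup\mu$. Then $E=\spt\mu$ is locally Ahlfors-regular with big pieces of Lipschitz graphs,
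\begin{equation}\label{main1}
\II\mres E\le\mu\le\kappa\,\II\mres E,
\end{equation}
and every sliding deformation $f$ of $E$ in a ball $B$ of scale $\le s$ satisfies
\begin{equation}\label{main2}
\II(W_f)\le\kappa\,\II(f(W_f))+\kappa h\,\II(E\cap hB).
\end{equation}
\end{thm*}

The range of $h$ is complete, since \eqref{Q0} is empty for $h\ge1$. Section \ref{sub_optimal} shows that the theorem fails for every modulus of continuity of the retraction weaker than Lipschitz, that the constants in \eqref{main1} and \eqref{main2} cannot be improved, and that ellipticity is necessary for integrands with constant coefficients.

The full statement, Theorem \ref{thm_limit}, goes further in three ways. It allows several boundary pieces. It uses ellipticity only for the lower bound on $\mu$. It also allows David's error term $\sigma r^d$ together with $\eps_i$, a combination pointed out as problematic in \cite[Section 3.2]{La}. As a consequence, David's limiting theorem holds without assumption (10.7) (Corollary \ref{cor_hausdorff}), and his restriction on dimensions is unnecessary (Corollary \ref{cor_UR}).

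\begin{cor*}[Uniform rectifiability]
Along a Lipschitz boundary of any dimension, the core of a sliding quasiminimal set (with $h<1$ and $\sigma$ small) is locally uniformly rectifiable, with big pieces of Lipschitz graphs.
\end{cor*}

The direct method of \cite{La} extends to the same boundaries (Corollary \ref{cor_direct}). One would like to add that the limit is a competitor up to a null set. This is false (Theorem \ref{thm_none}).

\begin{thm*}[Nonexistence]
There is a sliding Plateau problem in $\R^3$, whose boundary consists of two $C^\infty$ tori and whose initial set consists of two smooth disks, which has no solution.
\end{thm*}

This example does not settle the case where $\Gamma$ is a curve.

Our proofs construct deformations without regard to the boundary and correct them afterwards, with a single family of maps modelled on David's retractions onto faces \cite[Sections 3 and 17]{Sliding}. It follows that $E$ cannot be collapsed by any small perturbation of the identity, sliding or not. Non-collapsing conditions were related to uniform rectifiability by David \cite{Topology} and Villa \cite{Villa}. We show directly that ours gives plenty of big projections, and we conclude with Orponen's theorem \cite{Orponen}; compare \cite{Fractures} for brittle fractures.

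\subsection{Main Definitions}
\subsubsection{Sliding Deformations and Quasiminimal Sets}
The boundary is a finite family $\Gamma=(\Gamma_j)$ of closed subsets of $X$. Here and below, closed means relatively closed in $X$.

\begin{defi}
Let $E\subset X$ be closed and $U\subset X$ be open. A \emph{sliding deformation of $E$ in $U$} is a Lipschitz map $f\colon E\to X$ for which there is a continuous homotopy $F\colon I\times E\to X$ from $\id$ to $f$ such that $F_t(E\cap\Gamma_j)\subset\Gamma_j$ for all $j$, $F_t(E\cap U)\subset U$, and all the $F_t$ are the identity outside one compact subset of $E\cap U$. We write $W_f=\{x\in E:f(x)\ne x\}$. When $E=X$, we call $f$ a \emph{global deformation in $U$} and we extend it by the identity to $\R^n$.
\end{defi}

Global deformations in $U$ can be composed, and they map closed sets to closed sets.

\begin{defi}
Let $\kappa\ge1$, $0\le h<1$, $\sigma\ge0$ and $0<s\le\infty$. A sequence $(E_i)$ of closed, $\HH^d$ locally finite subsets of $X$ is \emph{$(\kappa,h,\sigma,s)$-quasiminimizing} if for every ball $B=B(x,r)$ of scale $\le s$ there is a sequence $\eps_i\to0$ such that
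\begin{equation}\label{Q}
\II(E_i\cap W_f)\le\kappa\,\II(f(E_i\cap W_f))+h\,\II(E_i\cap hB)+\sigma r^d+\eps_i
\end{equation}
for all global deformations $f$ in $B$. A closed, $\HH^d$ locally finite set is \emph{$(\kappa,h,\sigma,s)$-quasiminimal} if it satisfies this inequality, without $\eps_i$, for all its sliding deformations in such balls.
\end{defi}

The error term of \cite{La} corresponds to $\sigma=0$, and that of \cite{Sliding} to $h=0$. The \emph{core} of $E$ is the support of $\HH^d\mres E$, and $E$ is \emph{coral} if it equals its core.

\subsubsection{The Boundary}
\begin{defi}\label{defi_boundary}
We call $\Gamma$ a \emph{Lipschitz boundary} with constant $L\ge1$ if there are a relatively open set $\Omega\subset X\times[0,\infty[$ containing $X\times\{0\}$ and a map $\Pi\colon\Omega\to X$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Pi$ is locally $L$-Lipschitz for the distance $|x-x'|+|t-t'|$;
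\item for each $x\in X$, we have $\Pi(x,t)=x$ for all small enough $t\ge0$;
\item $\Pi(x,t)\in\Gamma_j$ whenever $(x,t)\in\Omega$ and $\dd(x,\Gamma_j)\le t$.
\end{enumerate}
\end{defi}

We denote by $X_\tau$ the Borel set of points $x$ such that $\Pi(x,t)$ is defined and equal to $x$ for all $t\le\tau$. These sets increase to $X$ as $\tau\downarrow0$.

\begin{exa}[Retracts]
Let $\Gamma$ be one closed set, with an $M$-Lipschitz retraction $\rho\colon O\to\Gamma$ from an open neighborhood. Where $x\in O$ or $\dd(x,\Gamma)>2t$, set
\[
\Pi(x,t)=x+\beta\big(\dd(x,\Gamma)/t\big)\,(\rho(x)-x),
\]
which is read as $x$ when $\dd(x,\Gamma)\ge2t$. Since $|\rho(x)-x|\le(1+M)\dd(x,\Gamma)$, this map is continuous and its partial derivatives are bounded by a multiple of $1+M$. We restrict it to the open set where its values lie in $X$. Thus $\Gamma$ is a Lipschitz boundary.
\end{exa}

\begin{exa}[David's boundaries]
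Let $\varphi$ be an $M$-bilipschitz map from $X$ onto an open set $X'$, such that each $\varphi(\Gamma_j)$ is the trace on $X'$ of a union of closed faces of the grid $\delta\Z^n$. For $t<\delta/4$, apply the previous formula for $\delta\Z\subset\R$ to each coordinate. The resulting map $\Pi'(\cdot,t)$ sends $N_t(T)$ into $T$ for every face $T$. Hence $\Pi(x,t)=\varphi^{-1}(\Pi'(\varphi(x),Mt))$ satisfies Definition \ref{defi_boundary}, with $L$ depending only on $n$ and $M$. This covers the Lipschitz assumption of \cite{Sliding}.
\end{exa}

\subsubsection{The Area}
An \emph{energy} is a Borel regular measure $\II$ in $X$ such that $\Lambda^{-1}\HH^d\le\II\le\Lambda\HH^d$ for some $\Lambda\ge1$. Let $\overline B=\overline B(x,r)\subset X$, $V\in G(d,n)$ and $\Sigma=(x+V)\cap\partial B$. A compact, $\HH^d$ finite set $S\subset\overline B$ \emph{spans} $\Sigma$ if no Lipschitz map $\overline B\to\overline B$ which is the identity on $\Sigma$ sends $S$ into $\Sigma$. Let $\mathbf m(x,V,r)$ be the infimum of $\II(S)$ over these sets.

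\begin{defi}\label{defi_elliptic}
An energy is \emph{elliptic} if for every closed, $\HH^d$ locally finite and rectifiable set $R\subset X$, and for $\HH^d$-a.e.\ $x\in R$,
\[
\liminf_{r\to0}r^{-d}\big[\II(R\cap B(x,r))-\mathbf m(x,T_xR,r)\big]\le0 .
\]
\end{defi}

The measure $\HH^d$ is elliptic, because a spanning set projects onto the whole disk. Every admissible energy of \cite[Definition 1.9]{La} is elliptic, by its third axiom and \cite[Lemma 1.11]{La}, whether or not it comes from a continuous integrand.

\section{Federer--Fleming Projection}
We fix a Lipschitz boundary $\Gamma$ with constant $L$.

\subsection{Restoring the Sliding Condition}
\begin{lem}\label{lem_correct}
Let $Z$ be compact and $t>0$, with $N_t(Z)\times[0,t]\subset\Omega$. There is a $2L$-Lipschitz map $P\colon\R^n\to\R^n$ with $|P-\id|\le Lt$, $P=\Pi(\cdot,t)$ on $Z$ and $P=\id$ outside $N_t(Z)$, which has the following property.

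Let $\psi\colon\R^n\to\R^n$ be Lipschitz, with $\psi=\id$ outside $Z$. Assume that for each $x\in Z$ the segment $[x,\psi(x)]$ lies in $Z$, and also in $N_t(\Gamma_j)$ if $x\in\Gamma_j$. Then $P\circ\psi$ is a global deformation in every open subset of $X$ which contains $N_{(L+1)t}(Z)$.
\end{lem}
\begin{proof}
Let $\tau=(t-\dd(\cdot,Z))_+$. Set $P(x)=\Pi(x,\tau(x))$ in $X$ and $P=\id$ elsewhere. This map is locally $2L$-Lipschitz in $\R^n$, hence $2L$-Lipschitz. We join $\id$ to $P$ by $\Pi(x,u\tau(x))$, and then $P$ to $P\circ\psi$ by $P((1-u)x+u\psi(x))$, for $u\in I$. Both homotopies preserve each $\Gamma_j$ by Definition \ref{defi_boundary}(iii). They only move points of $N_t(Z)$, and these stay in $N_{(L+1)t}(Z)$.
\end{proof}

\subsection{Estimates}
We use the projection of David and Semmes \cite[Chapter 3]{DS}, in the form of \cite[Lemma D.2]{La}. It is the identity when $d=n$.

\begin{lem}\label{lem_FF}
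Let $\mathcal P\subset\delta\Z^n$ be finite, let $\mathcal K$ be the set of closed faces of the grid which have a vertex in $\mathcal P$, and let $Z$ be their union. For every compact $\HH^d$ finite set $S\subset Z$, there is a Lipschitz map $\psi\colon\R^n\to\R^n$ with the following properties. It is the identity outside the relative interiors of the faces of $\mathcal K$ of dimension $>d$, and $\psi(S)$ does not meet these interiors. For all $T\in\mathcal K$, we have $\psi(T)\subset T$ and $\HH^d(\psi(S\cap T))\le C(n)\HH^d(S\cap T)$.
\end{lem}

In the sliding version, the grid is unrelated to $\Gamma$.

\begin{prop}\label{prop_FF}
There is $C_0=C_0(n,L)$ with the following property. Let $A$ be compact and $\ell>0$, with $N_\ell(A)\times[0,\ell]\subset\Omega$. Let $S\subset X$ be closed and $\HH^d$ locally finite. Then there is a map $\phi$, which is a global deformation in every open subset of $X$ containing $N_\ell(A)$, such that $|\phi-\id|\le\ell$ and
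\begin{enumerate}[label=(\alph*)]
\item $\HH^d(\phi(S\cap Y))\le C_0\HH^d(S\cap N_\ell(Y))$ for all $Y\subset X$;
\item $\HH^d(\phi(S\cap A))\le C_0\ell^{d-n}\LL^n(N_\ell(A))$;
\item $\HH^d(\phi(S\cap A))=0$, provided that $\HH^d(S\cap B(x,\ell))\le C_0^{-1}\ell^d$ for all $x\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $t=\ell/(L+3)$ and $\delta=t/\sqrt n$. Let $\mathcal P$ be the set of vertices of the cubes which meet $A$, so that $Z\subset N_{2t}(A)$. Apply Lemma \ref{lem_FF} to $S\cap Z$. The map $\psi$ preserves cubes of diameter $t$, so Lemma \ref{lem_correct} applies and we set $\phi=P\circ\psi$. As $P$ is $2L$-Lipschitz, it suffices to prove the estimates for $\psi$. We get (a) by summing over the cubes which meet $Y$. We get (b) because $\psi(S\cap A)$ lies in the $d$-skeleton of the cubes which meet $A$.

Under the assumption of (c), we modify $\psi$ before composing with $P$. Let $T\in\mathcal K$ be a $d$-face. The cubes containing $T$ lie in $B(x,\ell)$ for some $x\in A$, so $\HH^d(\psi(S)\cap T)<\delta^d$ if $C_0$ is large. Thus $\psi(S)$ misses a small ball of $T$. Let $\psi'\colon T\to T$ be a Lipschitz map which agrees, outside this ball, with the radial projection from its center onto $\partial T$. Let $\psi'$ be the identity on the faces which have dimension $<d$ or are not in $\mathcal K$. Extend it to the remaining faces, by increasing dimension, by coning from their centers. Each point of $\psi(S)$ is either fixed by $\psi'$ or sent to the $(d-1)$-skeleton. Hence $\psi'\circ\psi$ satisfies (a), (b) and (c), and it still preserves the cubes.
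\end{proof}

\subsection{Sets with Small Projections}
A compact set which misses the $(n-d)$-skeleton of a grid can be pushed into the dual $(d-1)$-skeleton. We arrange this by tilting the $(n-d)$-faces towards directions in which the set has a small shadow.

\begin{lem}\label{lem_proj}
For $M\ge1$ and $0<\ell\le1$, there is $\gamma=\gamma(n,M,\ell)>0$ with the following property. Let $K\subset\overline B(0,1)$ be a compact set which, for every $0<\eta\le1$, can be covered by at most $M\eta^{-d}$ balls of radius $\eta$. Assume that every ball of radius $\gamma$ in $G(d,n)$ contains a plane $V$ with $\HH^d(p_V(K))<\gamma$. Then there are a Lipschitz map $\psi\colon\R^n\to\R^n$ and an open set $O\supset K$ such that $|\psi-\id|\le\ell$ and $\HH^d(\psi(O))=0$.
\end{lem}
\begin{proof}
Let $\delta=\ell/(2\sqrt n)$. Given $a\in[0,\delta]^n$, say that the coordinate $x_k$ is \emph{$\eta$-critical} if $\dd(x_k,a_k+\delta\Z)\le\eta$. For a uniformly random $a$, a given ball of radius $\eta$ contains a point with $d+1$ $\eta$-critical coordinates with probability at most $2^n(4\eta/\delta)^{d+1}$. Fix $\eta<\delta/4$ such that $M\eta^{-d}2^n(4\eta/\delta)^{d+1}<1$. We can then choose $a$ so that every point of $K$ has at most $d$ $\eta$-critical coordinates. Let $\gamma=\min\{\eta/4,\omega_d(\eta/2)^d\}$.

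For a set $J$ of $d$ indices, let $p_J$ be the projection onto the coordinate plane $\R^J$ and let $Z_J=p_J(a+\delta\Z^n)$. Let $K_J$ be the set of points of $K$ whose coordinates in $J$ are all $\eta$-critical. The $K_J$ are disjoint compact sets. Choose $V_J$ within distance $\gamma$ of $\R^J$ with $\HH^d(p_{V_J}(K))<\gamma$, and put $q_J=p_J\circ p_{V_J}$. Then $\|q_J-p_J\|\le\gamma$ and $\HH^d(q_J(K))<\gamma$. The vectors $b\in\R^J\cap B(0,\eta/2)$ for which $q_J(K)+b$ meets $Z_J$ form a set of measure at most
\[
\sum_{z\in Z_J}\HH^d\big(q_J(K)\cap B(z,\eta/2)\big)<\gamma\le\omega_d(\eta/2)^d .
\]
So there is $b_J\in\R^J\cap B(0,\eta/2)$ such that $q_J(K)+b_J$ misses $Z_J$.

Take Lipschitz functions $\chi_J\colon\R^n\to I$, with disjoint supports in $B(0,2)$ and $\chi_J=1$ on $K_J$. Set
\[
\Phi(x)=x+\sum_J\chi_J(x)\big(q_J(x)-p_J(x)+b_J\big),
\]
so that $|\Phi-\id|\le\eta$. If $x\in K$ and $p_J(\Phi(x))\in Z_J$, then $x\in K_J$ and $p_J(\Phi(x))=q_J(x)+b_J$, which is impossible. By compactness, there are $0<\eps<\eta$ and an open set $O\supset K$ such that every point of $\Phi(O)$ has at most $d-1$ $\eps$-critical coordinates.

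Let $\Xi$ act on the $k$-th coordinate by sending each interval $a_k+m\delta+[\eps,\delta-\eps]$, $m\in\Z$, to its midpoint, and by affine interpolation in between. Then $\psi=\Xi\circ\Phi$ moves points by at most $\ell$ and maps $O$ into countably many $(d-1)$-planes.
\end{proof}

\section{Properties of Quasiminimizing Sequences}
In this section, $\Gamma$ is a Lipschitz boundary, $\II$ is an energy, and $(E_i)$ is a $(\kappa,h,\sigma,s)$-quasiminimizing sequence such that $\II\mres E_i$ converges weakly to a Radon measure $\mu$ in $X$. The positive constants $c$, $C$ and $\sigma_0\le1$ depend only on $n,L,\Lambda,\kappa,h$. We assume $\sigma\le\sigma_0$, and we decrease $\sigma_0$ finitely many times.

\subsection{Local Ahlfors-Regularity and Uniform Rectifiability}
A ball $B=B(x,r)$ is \emph{small} if it has scale $\le s$ and $\overline B\times[0,r]\subset\Omega$. A ball contained in a small ball is small, and every point of $X$ is the center of a small ball. If $f$ is a global deformation in $B$, then $E_i\cap B\setminus W_f\subset f(E_i\cap B)$, so \eqref{Q} gives
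\[
(1-h)\,\II(E_i\cap B)\le(\kappa+1)\,\II(f(E_i\cap B))+\sigma r^d+\eps_i .
\]
Thus, for any global deformations $f_i$ in a small ball $B$, given for infinitely many $i$,
\begin{equation}\label{star}
\mu(B)\le C\liminf_i\HH^d(f_i(E_i\cap B))+C\sigma r^d .
\end{equation}
The first estimates follow the usual iteration scheme; see \cite{DS} and \cite[Proposition 3.1]{La}.

\begin{prop}[Densities]\label{prop_density}
There is a closed set $E\subset\spt\mu$, equal to $\spt\mu$ if $\sigma=0$, such that
\begin{enumerate}[label=(\roman*)]
\item $\mu(B(x,r))\le Cr^d$ if $B(x,2r)$ is small;
\item $\mu(B(x,r))\ge cr^d$ if $x\in E$ and $B(x,r)$ is small;
\item every point of $X\setminus E$ has a neighborhood $N$ such that
\[
\limsup_{\rho\to0}\ \sup_{y\in N}\rho^{-d}\mu(B(y,\rho))\le C\sigma .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Write $m(r)=\mu(B(x,r))$. Let $B(x,r)$ be small, $0<\rho<r$ and $\ell=(r-\rho)/6$. Apply Proposition \ref{prop_FF} to $E_i$ and $A=\overline B(x,\rho+2\ell)$, and then \eqref{star} in $B'=B(x,\rho+4\ell)$. The set $N_\ell(B'\setminus A)$ is a compact subset of $B(x,r)\setminus B(x,\rho)$, so
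\[
m(\rho)\le C\big(m(r)-m(\rho)+\sigma r^d+R\big),\qquad R=r^n(r-\rho)^{d-n}.
\]
By Proposition \ref{prop_FF}(c), there is $c_0>0$ such that we can take $R=0$ when $m(r)\le c_0(r-\rho)^d$. Define $0<a<1$ by $a^{n+1}=C/(1+C)$. Then
\begin{equation}\label{hole}
m(\rho)\le a^{n+1}m(r)+\sigma r^d+R .
\end{equation}
If $B(x,2r)$ is small, we iterate \eqref{hole} along the radii $(2-a^k)r$. As $m(2r)<\infty$, we get $m(r)\le Cr^d\sum_ka^{k(n+1)}a^{k(d-n)}$, which proves (i).

Let $\Theta(r)=r^{-d}m(r)$ and $c_1=c_0(1-a)^d$. If $B(x,r)$ is small and $\Theta(r)\le c_1$, then \eqref{hole} gives $\Theta(ar)\le a^{n+1-d}\Theta(r)+a^{-d}\sigma$. For $\sigma_0$ small, this is again at most $c_1$. By iteration,
\begin{equation}\label{decay}
\Theta(\rho)\le C(\rho/r)^{n+1-d}+C\sigma\qquad\text{for }0<\rho\le r .
\end{equation}
Let $E$ be the set of points $x\in X$ such that $\mu(B(x,r))\ge2^{-d}c_1r^d$ for all small balls $B(x,r)$. If this fails for a small ball $B(x,r)$, then \eqref{decay} applies to $B(y,r/2)$ for every $y\in N=B(x,r/2)$. This proves (iii). For $\sigma_0$ small, it also shows that $N\cap E=\emptyset$, so $E$ is closed. If $\sigma=0$, we cover $N$ by $O(\rho^{-n})$ balls of radius $\rho$ and measure $O(\rho^{n+1})$, and we get $\mu(N)=0$.
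\end{proof}

The letter $E$ denotes this set in the rest of the section. By \cite[Theorem 6.9]{Mattila},
\begin{equation}\label{comparable}
C^{-1}\HH^d\mres E\le\mu\mres E\le C\,\HH^d\mres E .
\end{equation}
The part of $E_i$ which stays away from $E$ can be removed, even when it carries some mass in the limit.

\begin{lem}\label{lem_clean}
Let $A\subset X\setminus E$ be compact, let $U\subset X$ be an open neighborhood of $A$ and let $\eta>0$. For $i$ large, there is a global deformation $\phi_i$ in $U$ such that
\[
\HH^d(\phi_i(E_i)\cap A)=0\qquad\text{and}\qquad\HH^d(R_i)\le\eta,
\]
where $R_i=\phi_i(E_i\cap(A\cup W_{\phi_i}))$. Note that $\phi_i(E_i)\subset(E_i\setminus A)\cup R_i$.
\end{lem}
\begin{proof}
By Proposition \ref{prop_density}(iii), if $\sigma_0$ is small, then for all small $\ell$ we have $\Lambda\mu(B(y,3\ell))<C_0^{-1}\ell^d$ for every $y\in A'=N_{2\ell}(A)$. Cover $A'$ by finitely many balls of radius $\ell$ centered in $A'$. We see that, for $i$ large, the assumption of Proposition \ref{prop_FF}(c) holds for $E_i$ and $A'$. Let $\phi_i$ be the corresponding deformation. It maps $E_i\cap A'$ to a null set and moves points by at most $\ell$, which gives the first claim. It is the identity outside $N_{3\ell}(A)$, so Proposition \ref{prop_FF}(a) gives
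\[
\limsup_i\HH^d(R_i)\le C\mu\big(\{\ell\le\dd(\cdot,A)\le4\ell\}\big)\le C\mu(N_{4\ell}(A)\setminus A).
\]
This is less than $\eta$ for $\ell$ small.
\end{proof}

In the next statement, $\psi$ need not preserve the boundary and its Lipschitz constant is arbitrary.

\begin{prop}[Non-collapsing]\label{prop_width}
There is $c_2>0$, depending only on $n,L,\Lambda,\kappa,h$, with the following property. Let $x\in E$, with $B(x,4r)$ small. If $\psi\colon\R^n\to\R^n$ is Lipschitz and $|\psi-\id|\le c_2r$, then $\HH^d(\psi(O))>0$ for every open set $O\supset E\cap\overline B(x,r)$.
\end{prop}
\begin{proof}
Let $\ell=c_2r$ and $M=L+10$, with $M\ell<r/4$. The constants below do not depend on $c_2$. Suppose that $\HH^d(\psi(O))=0$. We may assume $O\subset N_\ell(E)$. By averaging and Proposition \ref{prop_density}(i), there is $\rho\in[r/4,r/2]$ such that
\[
T=\big\{y:\big||y-x|-\rho\big|\le M\ell\big\}\quad\text{satisfies}\quad\mu(T)\le Cc_2r^d .
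\]
Put $D=\overline B(x,\rho+3\ell)$ and $B'=B(x,\rho+(M-1)\ell)$. Let $\chi\colon\R^n\to I$ be Lipschitz, equal to $1$ on $B(x,\rho)$ and to $0$ outside $B(x,\rho+\ell)$. Apply Lemma \ref{lem_correct} to $\id+\chi(\psi-\id)$, with $Z=\overline B(x,\rho+2\ell)$ and $t=\ell$. We obtain a global deformation $g$ in $B'$ such that
\[
|g-\id|\le(L+1)\ell,\qquad g=\id\text{ outside }D,\qquad\HH^d\big(g(O\cap B(x,\rho))\big)=0 .
\]
Apply Lemma \ref{lem_clean} to $D\setminus O$ in $B'$, with $\eta$ so small that $\HH^d(g(R_i))\le c_2r^d$. The set $S_i=g(\phi_i(E_i))$ satisfies
\begin{equation}\label{Si}
S_i\subset g(R_i)\cup g(O\cap B(x,\rho))\cup Y\cup(E_i\setminus D),
\end{equation}
where $Y=g(D\cap N_\ell(E)\setminus B(x,\rho))$ is compact.

We have no useful bound on $\HH^d(S_i\cap Y)$, but $Y$ meets few cubes of size $\ell$. Indeed, $Y\subset N_{(L+2)\ell}(E')$, where $E'=\{y\in E:||y-x|-\rho|\le4\ell\}$. By Proposition \ref{prop_density}(ii), an $\ell$-separated subset of $E'$ has at most $C\ell^{-d}\mu(T)$ points. Therefore $\LL^n(N_{3\ell}(Y))\le C\ell^{n-d}\mu(T)$.

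Apply Proposition \ref{prop_FF} to $S_i$ and $N_{2\ell}(Y)$. As $N_{3\ell}(Y)\subset B'$, this gives a global deformation $\phi_i'$ in $B'$. By (a), (b) and \eqref{Si},
\begin{align*}
\HH^d(\phi_i'(S_i\cap B'))&\le C\mu(T)+C\HH^d(S_i\cap N_\ell(B')\setminus Y)\\
&\le Cc_2r^d+C\HH^d(E_i\cap T).
\end{align*}
Now \eqref{star}, applied to $\phi_i'\circ g\circ\phi_i$, yields $c(r/4)^d\le\mu(B')\le C(c_2+\sigma)r^d$. This is false if $c_2$ and $\sigma_0$ are small.
\end{proof}

We recall the theorem of Orponen \cite{Orponen}, for $d<n$. Let $G\subset\R^n$ be closed and $\gamma>0$. Assume that for all $y\in G$ and $0<\rho\le\diam G$, we have $\gamma\rho^d\le\HH^d(G\cap B(y,\rho))\le\gamma^{-1}\rho^d$, and $\HH^d(p_V(G\cap B(y,\rho)))\ge\gamma\rho^d$ for all $V$ in some ball of radius $\gamma$ of $G(d,n)$. Then each $G\cap B(y,\rho)$ meets some $d$-dimensional $M$-Lipschitz graph in a set of measure at least $M^{-1}\rho^d$, where $M$ depends only on $n$ and $\gamma$.\footnote{For compact sets, which is all we need, the uniformity of $M$ also follows from the qualitative statement. Given a sequence of such sets, rescale them to diameter $1$, place them far apart from each other at distance $10$ from a fixed $d$-plane, and apply the theorem to their union with this plane.}

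\begin{prop}[Uniform rectifiability]\label{prop_UR}
The set $E$ is $\HH^d$ rectifiable. If $x\in E$ and $B(x,4r)$ is small, there is a $d$-dimensional $C$-Lipschitz graph $\mathcal G$ such that
\begin{equation}\label{BPLG}
C^{-1}r^d\le\HH^d(E\cap\mathcal G\cap B(x,r))\le\HH^d(E\cap B(x,r))\le Cr^d .
\end{equation}
\end{prop}
\begin{proof}
The upper bound follows from \eqref{comparable} and Proposition \ref{prop_density}. The same proposition shows that $E\cap\overline B(x,r)$ is covered by $C\eta^{-d}$ balls of radius $\eta r$, for $0<\eta\le1$. We rescale this set and compare Lemma \ref{lem_proj}, for $\ell=c_2$, with Proposition \ref{prop_width}. We get a uniform $\gamma>0$ and a ball of radius $\gamma$ in $G(d,n)$ on which
\begin{equation}\label{PBP}
\HH^d\big(p_V(E\cap\overline B(x,r))\big)\ge\gamma r^d .
\end{equation}
In particular $E$ is locally Ahlfors-regular, and we are done if $d=n$.

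Suppose that $E$ contains a purely unrectifiable compact set $K$ of positive measure. Almost every projection of $K$ is null \cite[Theorem 18.1]{Mattila}, and $\HH^d(E\cap\overline B(x,r)\setminus K)=o(r^d)$ at almost every $x\in K$. This contradicts \eqref{PBP}, so $E$ is rectifiable.

It remains to localize Orponen's theorem. Let $r_k=2^{-k-2}r$, $G_0=\{x\}$ and $G_{k+1}=E\cap N_{r_k}(G_k)$. The closure $G$ of $\bigcup G_k$ is contained in $E\cap\overline B(x,r/2)$. For $y\in G$ and $k\ge0$, there is $z\in G_k$ with $|y-z|\le2r_k$, and then
\[
E\cap\overline B(z,r_k)\subset G\cap\overline B(y,3r_k).
\]
By \eqref{PBP}, the set $G$ satisfies the assumptions of the theorem with uniform constants, and $\diam G\ge cr$. This gives \eqref{BPLG}.
\end{proof}

\begin{cor}\label{cor_UR}
Let $S$ be $(\kappa,h,\sigma,s)$-quasiminimal for any energy, along a Lipschitz boundary, with $h<1$ and $\sigma\le\sigma_0$. Then the core of $S$ satisfies \eqref{BPLG}.
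\end{cor}
\begin{proof}
Take $E_i=S$ for all $i$, so that $E$ is contained in the core. At $\HH^d$-a.e.\ point of $S$, the upper density of $\HH^d\mres S$ is at least $2^{-d}$ \cite[Theorem 6.2]{Mattila}. For $\sigma_0$ small, Proposition \ref{prop_density}(iii) then gives $\HH^d(S\setminus E)=0$. As $E$ is closed, it is the core of $S$.
\end{proof}

\subsection{Weak Limits}
\begin{thm}[Limiting Theorem]\label{thm_limit}
Let $\Gamma$ be a Lipschitz boundary and $\II$ an energy. Let $\kappa\ge1$, $0\le h<1$, $0<s\le\infty$ and $0\le\sigma\le\sigma_0(n,L,\Lambda,\kappa,h)$. Let $(E_i)$ be $(\kappa,h,\sigma,s)$-quasiminimizing, with $\II\mres E_i\rightharpoonup\mu$. Then there is a closed rectifiable set $E\subset\spt\mu$, equal to $\spt\mu$ if $\sigma=0$, which satisfies \eqref{comparable}, \eqref{BPLG} and the following.
\begin{enumerate}[label=(\roman*)]
\item For every sliding deformation $f$ of $E$ in a ball $B=B(x,r)$ of scale $\le s$,
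\[
\mu(W_f)+\mu(B\setminus E)\le\kappa\,\II(f(W_f))+h\,\mu(hB)+\sigma r^d .
\]
\item $\mu\mres E\le\kappa\,\II\mres E+\sigma\,\omega_d^{-1}(1-h^2)^{-d/2}\,\HH^d\mres E$.
\item If $\II$ is elliptic, then $\II\mres E\le\mu$.
\end{enumerate}
\end{thm}

For $\sigma=0$ and $\II$ elliptic, these three statements give \eqref{main1} and \eqref{main2}. For $\sigma>0$, taking $f=\id$ in (i) bounds the part of $\mu$ outside $E$.

\subsubsection{Technical Lemma}
We press a neighborhood of most of $E$ onto $E$ \emph{before} applying a given deformation. This avoids the analysis of its image in \cite[Lemma 3.4]{La}, where the conical structure of $\Gamma$ is used. Retractions of a neighborhood onto a limit set also appear in \cite{DG}. A second map, which shifts $E$ along itself, will give the optimal constant.

\begin{lem}\label{lem_tech}
Let $R\subset X$ be a Borel, $\HH^d$ finite and rectifiable set, and let $\eps>0$. There is a compact set $K\subset R$ with $\HH^d(R\setminus K)\le\eps$ and, for all small $\delta>0$, there are two $C$-Lipschitz maps $p_\delta,q_\delta$ with the following properties, where $C=C(n,L)$. They are global deformations in every open subset of $X$ containing $N_{C\delta}(K)$, we have $p_\delta=\id$ on $K$, and as $\delta\to0$,
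\[
\HH^d\big(p_\delta(N_\delta(K))\setminus K\big)+\HH^d\big(q_\delta(K)\setminus K\big)+\HH^d(K\setminus W_{q_\delta})\longrightarrow0 .
\]
\end{lem}
\begin{proof}
We can choose $K\subset R\cap X_\tau$, for some $\tau>0$, to be a finite disjoint union of compact sets $K_k$, each contained in the graph $M_k$ of a $1$-Lipschitz function over a $d$-plane $V_k$. Let $\rho_k\colon\R^n\to M_k$ be the projection parallel to $V_k^\perp$; it is $\sqrt2$-Lipschitz. Given vectors $e_k\in V_k$ with $|e_k|\le1$, set
\[
\psi(x)=x+\sum_k\beta\big(\dd(x,K_k)/\delta\big)\big(\rho_k(x+\delta e_k)-x\big).
\]
For small $\delta$, the terms have disjoint supports. On $N_{2\delta}(K_k)$ we have $|\rho_k(x+\delta e_k)-x|\le7\delta$, so $\psi$ is $C$-Lipschitz. Apply Lemma \ref{lem_correct} with $Z=N_{9\delta}(K)$ and $t=7\delta\le\tau$. Then $P=\id$ on $K$. Since $\psi(N_\delta(K_k))\subset M_k\cap N_{3\delta}(K_k)$,
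\[
\HH^d\big(P\circ\psi(N_\delta(K))\setminus K\big)\le(2L)^d\sum_k\HH^d\big(M_k\cap N_{3\delta}(K_k)\setminus K_k\big)\longrightarrow0 .
\]
We define $p_\delta=P\circ\psi$ with $e_k=0$, and $q_\delta=P\circ\psi$ with fixed unit vectors $e_k$. The map $q_\delta$ moves every $x\in K_k$ such that $p_{V_k}(x)+\delta e_k\in p_{V_k}(K_k)$. The measure of the other points of $K_k$ tends to $0$, by continuity of translations in $L^1(V_k)$.
\end{proof}

\subsubsection{Proof of the Limiting Theorem}
\begin{proof}
Let $E$ be the set of Proposition \ref{prop_density}. It remains to prove (i), (ii) and (iii).

\medskip
\emph{Step 1. Let $U\subset X$ be open and let $e_i$ be numbers such that
\[
\II(E_i\cap W_g)\le\kappa\,\II(g(E_i\cap W_g))+e_i
\]
for all global deformations $g$ in $U$. We show that every sliding deformation $f$ of $E$ in $U$ satisfies}
\begin{equation}\label{transfer}
\mu(W_f)+\mu(U\setminus E)\le\kappa\,\II(f(W_f))+\liminf_ie_i .
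\end{equation}
Fix $\eps>0$ and a compact set $A_0\subset U\setminus E$. The constants $C_f$ may depend on $f$, but not on $\eps$ or $A_0$. Lemma \ref{lem_global} gives a global deformation $g$ in $U$ which is locally $C_f$-Lipschitz in an open set $O\supset E$ and agrees with $f$ on $E$ outside a set of measure $\le\eps$. Moreover $Y=\overline{W_g}$ satisfies $Y\cap E\subset W_f$.

Apply Lemma \ref{lem_tech} to $\{x\in W_f:g(x)=f(x)\}$. We get a compact set $K\subset O\cap W_g$ with $\mu(W_f\setminus K)\le C\eps$. For small $\delta$, the map $p_\delta$ is a global deformation in $O\cap W_g$. Hence $g'=g\circ p_\delta$ is a global deformation in $U$, it is locally $C_f$-Lipschitz in $O$, and $K\subset W_{g'}\subset Y$. We fix $\delta$ so small that the interior $N$ of $N_\delta(K)$ satisfies
\[
\II(g'(N))\le\II(f(K))+\eps .
\]

Choose $b>0$ such that $Y'=Y\cap N_b(E)$ lies in $O$ and $\mu(Y'\setminus E)\le\eps$. Then $Y'\setminus N$ is compact and $\mu(Y'\setminus N)\le C\eps$. Let $A\subset U\setminus E$ be a compact set whose interior contains $A_0$ and $Y\setminus Y'$. Let $U'$ be an open neighborhood of $A$ which is relatively compact in $U\setminus E$. Apply Lemma \ref{lem_clean} in $U'$, with $\eta$ so small that $\II(g'(R_i))\le\eps$, and set $f_i=g'\circ\phi_i$.

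A point of $W_{f_i}$ outside $A\cup W_{\phi_i}$ belongs to $Y'$, and $f_i=g'$ at this point. Therefore
\begin{align*}
\limsup_i\II(f_i(E_i\cap W_{f_i}))&\le\eps+\II(g'(N))+C_f\limsup_i\II(E_i\cap Y'\setminus N)\\
&\le\II(f(W_f))+C_f\eps .
\end{align*}
On the other hand, $W_{f_i}$ contains $W_{g'}\setminus\overline{U'}$, which is an open neighborhood of $K$ disjoint from $A$. The points of $E_i\cap A$ fixed by $f_i$ lie in $g'(R_i)$. Hence
\[
\liminf_i\II(E_i\cap W_{f_i})\ge\mu(K)+\mu(A_0)-\eps .
\]
We test the assumption with $f_i$, let $\eps\to0$ and take the supremum over $A_0$. This proves \eqref{transfer}.

To obtain (i), note that $f$ is still a sliding deformation in every slightly smaller concentric ball $B'$. Apply \eqref{transfer} in $B'$, where $\liminf e_i\le h\mu(hB)+\sigma r^d$, and let $B'$ increase to $B$.

\medskip
\emph{Step 2. We prove (ii).} If $d=n$, then $\II$ is a Radon measure and $\mu\le\II$. Assume $d<n$. Let $B$ be a small ball of radius $r$. Apply Lemma \ref{lem_tech} to $E\cap B$, and then (i) to $f=q_\delta|_E$. As $\delta\to0$, we have
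\[
\mu(W_f)\ge\mu(E\cap B)-C\eps-o(1),\qquad\II(f(W_f))\le\II(E\cap B)+C\eps+o(1).
\]
It follows that
\begin{equation}\label{ball}
\mu(B)\le\kappa\,\II(E\cap B)+h\,\mu(hB)+\sigma r^d .
\end{equation}
Write $\mu\mres E=\theta\HH^d\mres E$ and $\II\mres E=\iota\HH^d\mres E$. Both densities lie between $C^{-1}$ and $C$. By rectifiability and differentiation of measures, $\HH^d$-a.e.\ $x\in E$ is \emph{typical} in the following sense (also when $d=n$). With $V=T_xE$, the blow-ups $r^{-d}\nu(x+r\,\cdot)$ converge weakly to $\theta(x)\HH^d\mres V$ for $\nu=\mu$ and for each $\nu=\mu\mres\Gamma_j$ such that $x\in\Gamma_j$, and they converge to $\iota(x)\HH^d\mres V$ for $\nu=\II\mres E$.

At a typical point, take a unit vector $v\perp V$ and apply \eqref{ball} to the off-center balls $B=B(x+hrv,r)$. The plane $x+V$ cuts $B$ along a disk of radius $r\sqrt{1-h^2}$ and meets the closure of $hB$ in at most one point. Dividing by $r^d$ and letting $r\to0$, we find
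\[
\big(\theta(x)-\kappa\iota(x)\big)\,\omega_d(1-h^2)^{d/2}\le\sigma .
\]

\medskip
\emph{Step 3. We prove (iii).} As in \cite{Fang} and \cite{La}, we turn $E_i$ into a spanning set near a typical point $x$. By Definition \ref{defi_elliptic}, it suffices to show that for every small $\eta>0$ and all small enough $r$,
\begin{equation}\label{goal}
\mathbf m(x,V,r)\le(\omega_d\theta(x)+C\eta)r^d .
\end{equation}
Assume $200L\eta<1$. We translate and rescale so that $x=0$ and $r=1$; this does not change $L,\Lambda,\kappa,h,\sigma$. Write $y=y'+y''$ with $y'\in V$ and $y''\in V^\perp$. Let $B=B(0,1)$, $B'=B(0,1+100L\eta)$, $\Sigma=V\cap\partial B$ and
\begin{gather*}
D=\{|y'|\le1+4\eta,\ |y''|\le2\eta\},\qquad Z=\{|y'|\le1+20\eta,\ |y''|\le20\eta\},\\
T=\overline{B'}\setminus\{|y|<1-20\eta,\ |y''|<\eta\}.
\end{gather*}
If the original radius is small enough, then $B(0,4)$ is small, and the convergence of the blow-ups gives three facts:
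\begin{itemize}
\item $\mu(\overline B)\le\omega_d\theta(x)+\eta$ and $\mu(T)\le C\eta$;
\item $A=Z\cap\{|y''|\ge\eta\}$ misses $E$, by Proposition \ref{prop_density}(ii);
\item each $\Gamma_j$ which meets $Z$ satisfies $V\cap Z\subset N_\eta(\Gamma_j)$, and hence $Z\subset N_{21\eta}(\Gamma_j)$.
\end{itemize}
Apply Lemma \ref{lem_clean} to $A$ in $B'$, with the parameter $\eta$. Next, let
\[
\pi(y)=y-\beta\big(\dd(y,\Sigma)/(10\eta)\big)\,y''.
\]
This map is $4$-Lipschitz, preserves $Z$ and is the identity outside $Z\cap T$. For $i$ large, the set $F_i=\pi(\phi_i(E_i))$ thus satisfies
\begin{equation}\label{Fi}
\HH^d(F_i\setminus E_i)\le C\eta .
\end{equation}
Put $S_i=F_i\cap\overline B$ and $S_i'=S_i\cap\{|y''|\le\eta\}$. We have $\II(S_i)\le\omega_d\theta(x)+C\eta$ for $i$ large, so \eqref{goal} holds if one of these sets spans $\Sigma$. We also note that
\begin{equation}\label{flat}
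\HH^d\big(F_i\cap D\setminus(S_i'\cup V)\big)=0 .
\end{equation}
Indeed, almost every point of $F_i\cap D$ has the form $\pi(y)$ with $y\in Z$ and $|y''|<\eta$. It belongs to $V$ if $|y'|\ge1-4\eta$, and to $S_i'$ otherwise.

Suppose that, for all large $i$, some Lipschitz map $\psi_i\colon\overline B\to\overline B$ fixes $\Sigma$ and sends $S_i$ into $\Sigma$. Define $u_i=\psi_i$ on $S_i'$, and $u_i=\id$ on $V\setminus B$ and outside the interior of $D$. This map is Lipschitz. Indeed, $S_i'$ is at positive distance from $\R^n\setminus D$, and if $y\in S_i'$ and $z\in V\setminus B$, then the point $z/|z|\in\Sigma$ is within $|y-z|$ of both $y$ and $z$. Since $D$ is convex, $u_i$ extends to a Lipschitz map of $\R^n$ with $u_i(D)\subset D$. By \eqref{flat}, $u_i(F_i\cap D)$ lies in $V\cap D\setminus B$ up to a null set. As $B'\setminus D\subset T$, we deduce from \eqref{Fi} that
\[
\HH^d(u_i(F_i\cap B'))\le C\eta .
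\]
The map $u_i\circ\pi$ preserves the convex set $Z$ and is the identity elsewhere. By the third fact above, Lemma \ref{lem_correct} applies with $t=21\eta$. Thus $P\circ u_i\circ\pi\circ\phi_i$ is a global deformation in $B'$, and \eqref{star} gives $c\le\mu(B')\le C(\eta+\sigma)$. This is false when $\eta$ and $\sigma_0$ are small.
\end{proof}

\section{Applications}
\subsection{Direct Method and Hausdorff Limits}
In this subsection, $\Gamma$ is a Lipschitz boundary and $\II$ is an elliptic energy.

\begin{cor}[Direct Method]\label{cor_direct}
Let $\mathcal C$ be a class of closed subsets of $X$ with $m=\inf_{\mathcal C}\II<\infty$. Assume that $\II(f(S))\ge m$ for all $S\in\mathcal C$ and all global deformations $f$ in $X$. Then every minimizing sequence has a subsequence such that $\II\mres E_i\rightharpoonup\II\mres E$, where $E$ is coral and satisfies \eqref{BPLG}. Moreover $\II(E)\le m$, and $\II(W_f)\le\II(f(W_f))$ for every sliding deformation $f$ of $E$ in $X$.
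\end{cor}
\begin{proof}
Let $\eps_i=\II(E_i)-m$. For a global deformation $f$, we have $m\le\II(E_i\setminus W_f)+\II(f(E_i\cap W_f))$. This is \eqref{Q} with $\kappa=1$ and $h=\sigma=0$. Extract a weakly convergent subsequence, and apply Theorem \ref{thm_limit} and \eqref{transfer} with $U=X$.
\end{proof}

\begin{cor}\label{cor_hausdorff}
Let $\sigma\le\sigma_0$. If coral $(\kappa,0,\sigma,s)$-quasiminimal sets $E_i$ converge to a closed set $E_\infty$ in local Hausdorff distance, then $E_\infty$ is coral and $(\kappa,0,\sigma,s)$-quasiminimal.
\end{cor}
\begin{proof}
By the proof of Corollary \ref{cor_UR}, each pair $(\II\mres E_i,E_i)$ satisfies (i) and (ii) of Proposition \ref{prop_density}. So a subsequence has a weak limit $\mu$, and the lower bound passes to the balls centered on $E_\infty$. Hence $E_\infty\subset E\subset\spt\mu\subset E_\infty$. We conclude by Theorem \ref{thm_limit}(i) and (iii).
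\end{proof}

David also allows balls $B$ which are not contained in $X$. The same proof covers them, by using \eqref{transfer} in $X\cap B'$ for slightly larger balls $B'$.

\subsection{Optimality}\label{sub_optimal}
In the examples, $X=\R^n$ and $\II=\HH^d$.

\begin{exa}[The boundary]
Let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. The function
\[
w(t)=\sum_{k\ge1}2^{-k-1}\omega(1/\lambda_k)\sin(\lambda_kt)
\]
has modulus $\omega$. If $(\lambda_k)$ grows fast enough, it has unbounded variation on every interval. Let $\Gamma=\mathrm{graph}(w)\times\R^{d+1}\subset\R^{d+3}$. The vertical retraction onto $\Gamma$ has modulus $t+\omega(t)$. A Lipschitz curve in $\Gamma$ stays in one leaf $\{p\}\times\R^{d+1}$, so global deformations preserve each leaf.

Take points $p_i\to p$ of the graph, with $p_i\ne p$, and two affine hyperplanes $V,V'$ of $\R^{d+1}$. The sets $E_i=(\{p\}\times V)\cup(\{p_i\}\times V')$ satisfy \eqref{Q} with $\kappa=1$ and no error term, since planes are minimal and the two images stay disjoint. If $V=V'$, then $\mu=2\HH^d\mres E$ and \eqref{main1} fails. If $V$ and $V'$ are parallel and distinct, the two sheets of $E$ can be pinched together in a large ball and \eqref{main2} fails.
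\end{exa}

\begin{exa}[The constants]
Let $d=1$. Consider a simple arc whose arclength parameter $\tau$ is $\kappa$-Lipschitz for the Euclidean distance, and extend $\tau$ to $\R^n$ with the same constant. If a deformation $f$ of the arc fixes its endpoints, the intermediate value theorem gives $\tau(W_f)\subset\tau(f(W_f))$. Hence $\HH^1(W_f)\le\kappa\HH^1(f(W_f))$. This applies to planar zigzags $Z_i$ of slopes $\pm\sqrt{\kappa^2-1}$ which converge to a line. They give equality on the right of \eqref{main1}. A constant sequence gives equality on the left.

Now let $\kappa\ge4$ and $\pi/\kappa<h^2<1$. For small $\eps>0$, take $\Gamma=\R^2\times\{0,\eps\}$ and $s=1+\eps$. Let $E_i$ be the union of the unit circle of the lower plane and of the zigzag $Z_i\times\{\eps\}$, which converges to $\R\times\{(0,\eps)\}$. If a ball $B$ of radius $\le s$ meets the circle in an arc of length $\le3\pi/2$, the previous remark gives \eqref{Q0} without error. Otherwise, the center and radius of $B$ are within $o(1)$ of $0$ and $1$ as $\eps\to0$, and
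\[
\liminf_ih\HH^1(E_i\cap hB)\ge2\kappa h^2-o(1)>2\pi .
\]
So \eqref{Q0} holds in all cases. In the limit set, collapse the circle to its center in $B(0,s)$. If \eqref{main2} holds with $\lambda h$ in place of $\kappa h$, we get $2\pi\le2\lambda h^2(1+\eps)$. Letting $\eps\to0$ and $h^2\to\pi/\kappa$, we see that no $\lambda<\kappa$ works in general.
\end{exa}

\begin{exa}[The diffuse part]
Let $d<n$ and $\sigma>0$. Unions of tiny disks $E_i$ can be chosen so that $\HH^d\mres E_i\rightharpoonup\sigma\omega_n^{-1}\LL^n$. They satisfy \eqref{Q} trivially for $s=1$. Thus $E$ cannot be replaced by $\spt\mu$ in Theorem \ref{thm_limit} when $\sigma>0$.
\end{exa}

The degree argument in the next proof is in the spirit of De Rosa and Kolasi\'nski \cite{DRK}.

\begin{prop}[Ellipticity]
Let $\II$ be an energy in $\R^n$ such that $\II(x+rS)=r^d\II(S)$ for all $x$, $r>0$ and $S$, and $\II(R)=\int_R\Phi(T_xR)\,\dd\HH^d$ for rectifiable sets $R$, with $\Phi$ Borel. If $\II$ is not elliptic, then the bound $\II\mres E\le\mu$ fails for some $(1,0,0,\infty)$-quasiminimizing sequence in the unit ball $B$, with $\Gamma=\emptyset$.
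\end{prop}
\begin{proof}
There is a plane $V$ with $\mathbf m(0,V,1)<\omega_d\Phi(V)$. Let $\Sigma=V\cap\partial B$. For a prime $p$, let $\mathcal S_p$ be the class of compact $\HH^d$ finite sets $\Sigma\subset S\subset\overline B$ such that every continuous map $S\to\Sigma$ has degree divisible by $p$ on $\Sigma$ (in reduced homology if $d=1$).

Every spanning set $S\supset\Sigma$ belongs to some $\mathcal S_p$. Indeed, there is no continuous retraction $S\to\Sigma$, since it could be approximated by a Lipschitz one. For $d=1$, only the degree $0$ can then occur. For $d\ge2$, the set $S$ has topological dimension $\le d$, so Hopf's extension theorem \cite[Chapter VIII]{HW} shows that the image of $\check H^{d-1}(S)$ in $\check H^{d-1}(\Sigma)=\Z$ is a proper subgroup. This subgroup contains all the degrees. Hence $m_p=\inf_{\mathcal S_p}\II<\omega_d\Phi(V)$ for some $p$. Also $m_p>0$, because the members of $\mathcal S_p$ span $\Sigma$.

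Take $S_i\in\mathcal S_p$ with $\II(S_i)\to m_p$. Cover the disk $V\cap\overline B$, up to measure $1/i$, by finitely many disjoint balls $\overline B(x_k,r_k)\subset B$ with $x_k\in V$ and $r_k\le1/i$. In each of them, replace the disk by $x_k+r_kS_i$. The resulting set $E_i$ belongs to $\mathcal S_p$ because degrees add up, and $\II(E_i)\to m_p$. As $\mathcal S_p$ is stable under deformations in $B$, the sequence $(E_i\cap B)$ satisfies \eqref{Q}. Its weak limit is $\omega_d^{-1}m_p\HH^d\mres(V\cap B)$, and $0<\omega_d^{-1}m_p<\Phi(V)$.
\end{proof}

\subsection{A Sliding Problem without Solution}
\begin{thm}\label{thm_none}
There are a union $\Gamma\subset\R^3$ of two disjoint $C^\infty$ tori and a union $E_0$ of two disjoint smooth disks, which meet $\Gamma$ exactly along their boundaries, such that the infimum of $\HH^2(f(E_0))$ over the sliding deformations $f$ of $E_0$ is not attained. The same holds if $f$ is only required to be continuous, or if $f$ is required to be global.
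\end{thm}
\begin{proof}
We use coordinates $(x,z)\in\R^2\times\R$ and we denote by $D$ the closed unit disk of the plane $\{z=0\}$. Let $K\subset D$ be the closure of the polar curve
\[
\rho(\alpha)=\tfrac12+\tfrac18\sin(2\pi^2/\alpha),\qquad0<\alpha\le2\pi .
\]
This is a Warsaw circle: no path in $K$ can cross the oscillations at $\alpha=0^+$, so every loop in $K$ has winding number $0$ around the origin. Let $u\ge0$ be a $C^\infty$ function on $\R^2$ whose zero set is $K$.

Let $T_1=\{(|x|-2)^2+z^2=1\}$. Take a smooth torus of revolution in $\{\frac18<|x|<\frac78,\ z\ge0\}$ which contains the annulus $\{\frac14\le|x|\le\frac34,\ z=0\}$. Let $T_2$ be its image under $(x,z)\mapsto(x,z+u(x))$. Then $T_2\subset\{z\ge u(x)\}$ and $T_2\cap\{z=0\}=K$. We set $\Gamma=T_1\cup T_2$ and $E_0=D_1\cup D_2$, where
\[
D_1=\{|x|\le1,\ z=|x|^2-1\},\qquad D_2=\{|x|\le\tfrac14,\ z=u(x)+|x|^2-\tfrac1{16}\}.
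\]
By continuity, a sliding homotopy keeps $\partial D_1$ in $T_1$ and $\partial D_2$ in $T_2$.

\medskip
\emph{Step 1. The infimum is at most $\pi$.} Let $\rho_k(\alpha)=\frac12$ for $\alpha\le2\pi/k$ and $\rho_k=\rho$ otherwise. This is a closed Lipschitz polar curve, and the maximum $\eps_k$ of $u$ on it tends to $0$. Let $v_k=\chi\min\{u,\eps_k\}$, where $\chi$ is a fixed smooth cutoff equal to $1$ for $|x|\le\frac34$ and to $0$ for $|x|\ge1$. As $\nabla u=0$ on $K$, we have $\|\nabla v_k\|_\infty\to0$. So the area of the graph of $v_k$ over $D$ tends to $\pi$.

We move $D_1$ vertically onto this graph. For $(x,z)\in D_2$, put $x_1=4\rho_k(\arg x)\,x$ and $x_t=(1-t)x+tx_1$, and use the homotopy
\[
\Big(x_t,\ u(x_t)+(1-t)\big(z-u(x)\big)+t\big(v_k(x_1)-u(x_1)\big)\Big).
\]
It keeps $\partial D_2$ in $T_2$ and ends with a Lipschitz map into the same graph. By Lemma \ref{lem_global}, global deformations give the same upper bound.

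\medskip
\emph{Step 2. If $f$ is the endpoint of a continuous sliding homotopy and $F=f(E_0)$, then $\HH^2(F)\ge\pi$, and equality implies $\HH^2(F\setminus D)=0$.} Let $q(x,z)=x/(1+\eps z^2)$, where $0<\eps\le\frac12$ and $4\eps|x|^2<1$ on $F$. Near $F$,
\[
\|Dq\|^2\le\frac{1+4\eps^2z^2|x|^2}{(1+\eps z^2)^2}\le\frac1{1+\eps z^2}.
\]
On $T_1$ we have $|x|\ge1+z^2/2$, so $|q|\ge1$. The loop $q\circ f|_{\partial D_1}$ is therefore homotopic to the unit circle in $\{|x|\ge1\}$, and $q(F)$ contains the open unit disk. Both claims follow from
\[
\pi\le\int_{F\cap\{|q|<1\}}\frac{\dd\HH^2}{1+\eps z^2}.
\]

\medskip
\emph{Step 3. We cannot have $\HH^2(F\setminus D)=0$.} Suppose that we do. Regard $g_0=f|_{D_2}$ as a map on a closed planar disk $\Delta$. For a continuous map $g\colon\Delta\to F$ with $g(\partial\Delta)\subset T_2$, let $\deg g$ be the winding number of $g|_{\partial\Delta}$ around the vertical axis. Let $\mathcal M$ be the set of such maps with $\deg g\ne0$ and $\diam g(U)\le\diam g_0(U)$ for all convex sets $U\subset\Delta$. It contains $g_0$ and is compact by the Arzel\`a--Ascoli theorem. Fix a base $(U_k)$ of convex relatively open subsets of $\Delta$, and let $g\in\mathcal M$ minimize $\sum_k2^{-k}\diam g(U_k)$.

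Since $\deg g\ne0$, the loop $g|_{\partial\Delta}$ leaves $K$. So there is $a\in\partial\Delta$ such that $g(a)$ has positive height. The horizontal projection of $g(\Delta)$ contains a neighborhood of $0$, so $g(\Delta)$ has positive area and there is $b\in\Delta$ with $g(b)\in D$. By the coarea inequality \cite[Theorem 7.7]{Mattila}, there is a level $t$ strictly between the heights of $g(b)$ and $g(a)$ such that $\HH^1(F\cap\{z=t\})=0$. This slice is totally disconnected. Its preimage under $g$ is closed and separates $a$ from $b$. By unicoherence of the disk, one of its components already separates them, and $g$ takes a constant value $y$ on that component. Thus $\Delta\setminus g^{-1}(y)$ is the disjoint union of two relatively open sets $O_1\ni a$ and $O_2\ni b$.

For $j=1,2$, let $g_j=g$ on $O_j$ and $g_j=y$ elsewhere. These maps are continuous. For every connected set $U$, the image $g_j(U)$ is a point or a subset of $g(U)$. If $\partial\Delta\subset O_1$, then $g_1\in\mathcal M$. Otherwise $y\in T_2$ and $\deg g=\deg g_1+\deg g_2$, because the horizontal parts, seen as complex numbers, satisfy $g_1g_2=gy$. In both cases some $g_j$ belongs to $\mathcal M$.

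This map $g_j$ is constant on $O_{3-j}$. But $g$ is not locally constant there, since $g\ne y$ on $O_{3-j}$ and $g=y$ on the relative boundary of its components. Hence $\diam g_j(U_k)\le\diam g(U_k)$ for all $k$, with at least one strict inequality. This contradicts the choice of $g$.
\end{proof}

\appendix
\section{Global Sliding Deformations}
The following variant of \cite[Lemma B.4]{La} allows several boundary pieces and controls the Lipschitz constant near $E$.

\begin{lem}\label{lem_global}
Let $\Gamma$ be a Lipschitz boundary, let $E\subset X$ be closed and $\HH^d$ locally finite, and let $f$ be a sliding deformation of $E$ in $U$. There is a constant $C_f$ such that, for every $\eps>0$, some global deformation $g$ in $U$ is locally $C_f$-Lipschitz in an open set $O\supset E$ and satisfies
\[
E\cap\overline{W_g}\subset W_f,\qquad\HH^d(\{x\in E:g(x)\ne f(x)\})\le\eps .
\]
\end{lem}
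\begin{proof}
Let $F$ be a homotopy associated with $f$. The McShane and Tietze extension theorems, followed by a cutoff, give a compact set $Q\subset U$ and a continuous map $v\colon I\times\R^n\to\R^n$, supported in $I\times\operatorname{int}Q$, such that $v_0=0$, $v_1$ is Lipschitz and $x+v_t(x)=F_t(x)$ on $E$. The set $Q'=F(I\times(E\cap Q))$ is a compact subset of $U$.

Let $\eta>0$ be small. The map $T(z)=(1-\beta(|z|/\eta))z$ is $3$-Lipschitz and $|T-\id|\le\eta$. Take a Lipschitz map $\tilde w$ supported in $I\times Q$, with $|\tilde w-v|\le\eta$, and put
\[
w_t=\tilde w_t-(1-t)\tilde w_0+t(T\circ v_1-\tilde w_1).
\]
Then $w_0=0$, $w_1=T\circ v_1$ and $|w-v|\le3\eta$.

Let $Q_0$ be the set of points $x\in Q$ such that, for some $t$, the point $x+v_t(x)$ is at distance $\ge\eta$ from $Q'$ or from some $\Gamma_j$ containing $x$. This set is compact and disjoint from $E$. Let $\chi\colon\R^n\to I$ be Lipschitz, equal to $0$ on $Q_0$ and to $1$ on an open set $O$ with $E\subset O\subset X$. For $x\in X$, set
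\[
z_t(x)=w_{t\chi(x)}(x),\qquad G_t(x)=\Pi\big(x+z_t(x),\ \min\{4\eta,|z_t(x)|\}\big).
\]
If $z_t(x)=0$, then $G_t(x)=x$. Otherwise $x\in Q\setminus Q_0$, so $x+z_t(x)\in N_{4\eta}(Q')$. For $\eta$ small, $G_t(x)$ is then defined and belongs to $U$. If moreover $x\in\Gamma_j$, then $\dd(x+z_t(x),\Gamma_j)\le\min\{4\eta,|z_t(x)|\}$, so $G_t(x)\in\Gamma_j$. Thus $g=G_1$ is a global deformation in $U$.

In $O$ we have $z_1=T\circ v_1$. Hence $g$ is locally $L(1+6\operatorname{Lip}v_1)$-Lipschitz in $O$, and it is the identity near every point of $E\setminus W_f$. Finally, $g(x)=f(x)$ if $x\in E$, $|f(x)-x|\ge2\eta$ and $f(x)\in X_{4\eta}$. As $\eta\to0$, these points exhaust $W_f$, which has finite measure.
\end{proof}

\end{document}
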